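\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\title[Invariant geodesic equations of non-invariant metrics]{Invariant geodesic equations of non-invariant metrics on diffeomorphism groups}
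\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A right-invariant metric on a diffeomorphism group has a right-invariant geodesic equation. Bauer, Le Brigant and Maor asked for all the cases in which the converse fails. We determine them on every closed manifold, for all metrics that have a smooth spray and induce a Sobolev topology, of any real order, at the identity. Neither locality nor any formula for the metric is assumed. In dimension at least two, the only exception is the Burgers equation. On the circle there are exactly two exceptional families, one of which is a deformation of the generalized Proudman--Johnson equations. Consequently, on a manifold without a flat affine structure, a strong Riemannian metric with an invariant geodesic equation is itself invariant. Likewise, the Degasperis--Procesi equation is not the geodesic equation of any Sobolev metric, invariant or not.
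\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Geometric hydrodynamics, which goes back to Arnold \cite{Arn}, describes the motion of a continuum as a geodesic $\varphi(t)$ in a group of diffeomorphisms. If the kinetic energy is unaffected by a relabelling of the particles, that is, if the metric is right-invariant, then the geodesic equation is right-invariant too. It then reduces to a closed equation for the velocity $u=\varphi_t\circ\varphi^{-1}$.

The equation of motion can have this symmetry when the energy does not. The classical example is the Burgers equation $u_t+\nabla_uu=0$, which comes from the non-invariant $L^2$-metric of optimal transport \cite{EM,Otto}. In their study of the Amari--\v Cencov $\alpha$-connections, Bauer, Le Brigant and Maor \cite{BLM} found a second example, the generalized Proudman--Johnson equations on the line. They posed the problem of characterizing all occurrences of the phenomenon \cite[Section 1.1]{BLM}.

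In finite dimensions such questions are governed by the de Rham decomposition: a connected group of affine transformations acts by homotheties on the non-flat irreducible factors \cite[Chapter VI]{KN}. See also \cite{BMM} for the canonical spray of a Lie group. A diffeomorphism group, however, can have a continuum of factors, which it permutes, and its flat factor can be infinite-dimensional. The metrizability results known to us in this setting assume that the metric is invariant. For instance, the $b$-equations are geodesic equations of invariant connections \cite{EK}, and Escher and Seiler \cite{ES}, extending a result of Kolev, proved that only the Camassa--Holm equation among them comes from an invariant metric with a regular inertia operator.

In this paper we solve the problem for Sobolev metrics on the diffeomorphism groups of closed manifolds.

\subsection{Main results and future directions}

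Let $M$ be a closed connected manifold of dimension $n$, and let $s>n/2+1$. We denote by $\cD$ the universal cover of the identity component of the group of $H^s$-diffeomorphisms of $M$. Every metric on the group lifts to $\cD$, so working on the cover only enlarges the class of metrics.

\begin{definition}[Sobolev metrics]\label{def:sob}
A \emph{Sobolev metric of order $r\in\R$} is a smooth, possibly weak, Riemannian metric $G$ on $\cD$ that has a smooth Levi-Civita connection and whose norm at the identity is equivalent to the $H^r$-norm.
\end{definition}

This is the framework of Ebin and Marsden \cite{EM}. It contains the non-invariant $L^2$-metric and the usual invariant metrics of integer or fractional order with smooth spray \cite{BBCEK}. For $r=s$ it contains every strong Riemannian metric on $\cD$.

\begin{theorem}[Classification]\label{thm:main}
Let $G$ be a Sobolev metric of order $r$ that is not right-invariant, but whose geodesic equation is right-invariant.
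\begin{enumerate}[label=$(\alph*)$]
\item If $n\ge2$, the geodesic equation is the Burgers equation
\begin{equation}\label{eq:burgers}
u_t+\nabla_uu=0
\end{equation}
of a torsion-free connection $\nabla$ on $M$ whose lift to the universal cover of $M$ is a Levi-Civita connection. If $r\ne0$, then $\nabla$ is flat.
\item If $n=1$, there is an identification $M=\R/\mathbb Z$ in which the geodesic equation is one of
\begin{align}
&m_t+um_x+bm^2=0,\quad m=u+au_x, &&a,b\in\R,\label{eq:fam1}\\
&u_t+uu_x+\kappa\int_0^1u_x^2\,dx=0, &&\kappa\in\R.\label{eq:fam2}
\end{align}
\end{enumerate}
Conversely, each of these equations is the geodesic equation of a non-invariant Sobolev metric.
\end{theorem}

A closed manifold with finite fundamental group has no flat torsion-free connection, since the developing map would immerse a closed $n$-manifold in $\R^n$. We therefore obtain a converse to Arnold's principle.

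\begin{corollary}
Suppose that $M$ has no flat torsion-free connection, for instance that $\pi_1(M)$ is finite. Then a Sobolev metric of non-zero order is right-invariant if and only if its geodesic equation is. In particular, this holds for every strong Riemannian metric on $\cD$.
\end{corollary}

The theorem also removes the invariance assumption from \cite{ES}.

\begin{corollary}\label{cor:b}
For $b\neq2$, the $b$-equation $m_t+um_x+bu_xm=0$, $m=u-u_{xx}$, on $\R/2\pi\mathbb Z$ is not the geodesic equation of any Sobolev metric. This includes the Degasperis--Procesi equation, $b=3$.
\end{corollary}

We add three comments on the list and on what remains open.
\begin{enumerate}
\item For $a\ne0$ and $ab=\frac{1-\alpha}2$, equation \eqref{eq:fam1} reads $w_t+uw_x+\frac{1-\alpha}2w^2=0$ with $w=u_x+u/a$. Its formal limit as $a\to\infty$ is the integrated, non-periodic Proudman--Johnson equation. The metric that we construct for it comes from a twisted version of the root map $\Phi_\alpha$ of \cite{BLM}.
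\item The connections of \eqref{eq:fam1} and \eqref{eq:fam2} are flat and commute with rotations. On trigonometric polynomials they thus define graded left-symmetric structures on the Witt algebra, a class determined by Kong, Chen and Bai \cite{KCB}. In Theorem~\ref{thm:main}, flatness and rotational symmetry are conclusions.
\item Some analytic hypothesis is needed. On the smooth diffeomorphisms of a torus with $n\geq2$, pull back the flat $L^2$-metric by $\varphi\mapsto\varphi-\id+c\log\det D\varphi$, where $0\ne c\in\R^n$. The resulting metric is neither invariant nor Sobolev, and its geodesic equation is $m_t+u\cdot\nabla m=0$ with $m=u+c\operatorname{div}u$. We do not treat such anisotropic metrics, non-compact manifolds, or volume-preserving groups.
\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{sec:back} sets up parallel transport and constructs the examples. Section~\ref{sec:hol} shows that the holonomy of a non-invariant metric produces many local operators. In Section~\ref{sec:W} these are assembled into an elliptic system that is preserved by parallel transport. This system is used to identify the connection, in Section~\ref{sec:high} for $n\ge2$ and in Section~\ref{sec:circle} for $n=1$.

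\section{Background: Invariant connections, parallel transport and examples}\label{sec:back}

\subsection{Notation and tools}
Let $\g$ be the Lie algebra of smooth vector fields on $M$, with the usual bracket $[u,v]=L_uv$. Let $\g_O$ consist of the fields with compact support in an open set $O$. If $x$ is one of the coordinates of a chart, $\p=\p/\p x$, and $\chi$ is a cutoff equal to $1$ near $\supp f$, then
\begin{equation}\label{eq:perfect}
2f\p=[\chi\p,xf\p]-[\chi x\p,f\p].
\end{equation}
Hence $\g_O=[\g_O,\g_O]$.

We fix a background metric on $M$, with connection $\nabla$, $L^2$-pairing $\langle\cdot,\cdot\rangle$ and transpose $T\mapsto T^t$. We write $\Psi^m$ for the pseudodifferential operators with symbols in $S^m=S^m_{1,0}$. Such an operator $T$ has \emph{order $j$ over $O$} if $\chi T\in\Psi^j$ for all $\chi\in C_c^\infty(O)$, and is \emph{smoothing over $O$} if this holds for all $j$. Besides the symbolic calculus, we use three published results.

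\begin{itemize}
\item \emph{The commutator criterion} \cite{Beals,CM}. A space of bounded operators $H^a\to H^b$ that is stable under $T\mapsto[\nabla_z,T]$ for all $z\in\g$ is contained in $\Psi^{a-b}$. (Commutators with functions are controlled by $[f,T]\nabla_z=[\nabla_{fz},T]-f[\nabla_z,T]$.)
\item \emph{Peetre's theorem} \cite{Peetre}. A linear map between smooth sections of vector bundles over $M$ that does not increase supports is a differential operator.
\item \emph{The Kaplansky--Rowen theorem} \cite{Kap,Rowen}. A unital semiprime algebra that satisfies a polynomial identity, and whose centre is a field, is finite-dimensional over its centre.
\end{itemize}

\subsection{Invariant connections}
Except in Proposition~\ref{prop:ex}, $G$ denotes a Sobolev metric of order $r$ with right-invariant geodesic equation. Its Levi-Civita connection is then right-invariant. So is the smooth pointwise connection $\bar\nabla$ that $\nabla$ induces on $\cD$ \cite{EM}. Their difference is a smooth, symmetric, right-invariant tensor $B$. On right-invariant vector fields, the Levi-Civita connection is thus given by
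\[
\La_uv=\nabla_uv+B(u,v).
\]
The geodesic equation is $u_t+\La_uu=0$, and
\begin{equation}\label{eq:torsion}
\La_uv-\La_vu=[u,v].
\end{equation}
The curvature is $R(u,v)=[\La_u,\La_v]-\La_{[u,v]}$.

\begin{lemma}\label{lem:psi}
For $u,v\in\g$, the operators $B_u=B(u,\cdot)$, $z\mapsto\La_zv$, $R(u,v)$ and $Q_{u,v}\colon z\mapsto R(u,z)v$ belong to $\Psi^0$. The map $u\mapsto B_u$ is continuous.
\end{lemma}
\begin{proof}
If $\tau$ is a smooth right-invariant tensor on $\cD$, so is $\bar\nabla\tau$. Evaluating on right-invariant fields gives, for $z,v_i\in\g$,
\[
[\nabla_z,\tau(v_1,\dots,v_k,\cdot)]=(\bar\nabla_z\tau)(v_1,\dots,v_k,\cdot)+\sum_i\tau(v_1,\dots,\nabla_zv_i,\dots,v_k,\cdot).
\]
The operators $\tau(v_1,\dots,v_k,\cdot)$ are bounded on $H^s$, so they lie in $\Psi^0$ by the commutator criterion. Continuity follows from the closed graph theorem. Next, $C_v\colon z\mapsto\La_zv=\nabla_zv+B_vz$ has order zero. Finally, the first-order parts of $\La_u$ and $L_u$ are equal and scalar, so $R(u,v)$ and $Q_{u,v}=\La_uC_v-C_vL_u-C_{\La_uv}$ have order zero.
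\end{proof}

Let $u(t)$ be a smooth path in $\g$ with flow $\varphi(t)$. Parallel transport along $\varphi(t)$ is given, in the right trivialization, by the solution of $U_t=-\La_uU$, $U(0)=1$. We call $U=U(1)$ a \emph{transport} over $\varphi=\varphi(1)$. Transports form a group. We write $G_\varphi$ for the metric at $\varphi$ in the right trivialization, and $H$ for the space of $H^r$ vector fields with the inner product $G=G_{\id}$. Set
\[
\cR=\{U^{-1}R(u,v)U:\ u,v\in\g,\ U\text{ a transport}\}.
\]

\begin{lemma}[Properties of transports]\label{lem:U}
We have $U=\varphi_*V$ with $V,V^{-1}\in\Psi^0$, and $G_\varphi(Uv,Uw)=G(v,w)$. The elements of $\cR$ lie in $\Psi^0$ and are skew-adjoint for every $G_\varphi$. For $z\in\g$,
\begin{equation}\label{eq:Ad}
U^{-1}\La_{\varphi_*z}U=\La_z+\int_0^1U(t)^{-1}R\big(u(t),\varphi(t)_*z\big)U(t)\,dt .
\end{equation}
\end{lemma}
\begin{proof}
Since $\La_u-L_u\in\Psi^0$, the operator $V$ solves a linear ODE with coefficients in $\Psi^0$. Duhamel's formula and the commutator criterion give $V^{\pm1}\in\Psi^0$. The connection is metric and invariant, so $G_{\varphi\psi}(Uv,Uw)=G_\psi(v,w)$, and $R(u,v)$ is skew for every $G_\psi$. Formula \eqref{eq:Ad} follows by differentiation, using $\p_t\varphi_*z=-[u,\varphi_*z]$.
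\end{proof}

In particular, $G$ is right-invariant if and only if every $\La_u$ is $G$-skew on $\g$.

\subsection{The exceptional metrics}

\begin{proposition}\label{prop:ex}
Each equation listed in Theorem~\ref{thm:main} is the geodesic equation of a non-invariant Sobolev metric.
\end{proposition}
\begin{proof}
For \eqref{eq:burgers}, use a partition of unity to choose a metric $g$ on $M$ that is invariant, at every point, under the restricted holonomy group. For $\varphi\in\cD$, transport $g_x$ to $\varphi(x)$ along an isotopy representing $\varphi$. The resulting inner product $g^\varphi_x$ is independent of the isotopy. The pointwise connection is the Levi-Civita connection of $\int g_x^\varphi(h(x),h(x))\,dx$. This metric is not invariant, because $\nabla_u$ is not skew if $u(y)=0\neq\operatorname{div}u(y)$ at some point $y$.

For \eqref{eq:fam1}, put $f=\varphi-x+a\log\varphi_x$, so that $f_t=m\circ\varphi$. The map $\varphi\mapsto(e^{bf}-1)/b$, read as $f$ when $b=0$, is a local diffeomorphism into $H^{s-1}$, or into $H^s$ when $a=0$. It pulls the flat $L^2$-metric back to $\int e^{2bf}(m\circ\varphi)^2dx$. The geodesics satisfy $f_{tt}+bf_t^2=0$, which is \eqref{eq:fam1}. If $b\ne0$, rotations rescale this metric. If $b=0$, it equals $\int m^2(\varphi^{-1})_x\,dx$. In neither case is it invariant.

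For \eqref{eq:fam2}, pull back the flat $L^2$-metric by the local diffeomorphism $\varphi\mapsto\varphi-x+\kappa\int\varphi_x\log\varphi_x\,dx$ into $H^s$. Geodesics satisfy $\varphi_{ttx}=0$, and hence $\varphi_{tt}=-\kappa\int\varphi_{tx}^2/\varphi_x=-\kappa\int u_x^2$. At the identity the metric is the $L^2$-product, and $\int v\La_uv=-\frac12\int u_xv^2$ when $\int v=0$. So it is not invariant.
\end{proof}

\section{The holonomy of an invariant connection on $\cD$}\label{sec:hol}

Call a bounded operator on $H$ \emph{invariant} if it commutes with all transports. Such an operator commutes with every $\La_u=\nabla_u+B_u$. It therefore lies in $\Psi^0$, by the commutator criterion applied to the $\Psi^0$-bimodule that it generates. Conversely, an element of $\Psi^0$ that commutes with every $\La_u$ is invariant.

Let $H_0\subset H$ be the common kernel of $\cR$. Its orthogonal complement $H_1$ is the closed span of the ranges of the elements of $\cR$. Transports preserve both spaces, so the orthogonal projections $\Pi_0$ and $\Pi_1$ are invariant. Define
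\[
\cA=\{T\colon H\to H\text{ bounded and self-adjoint}:\ T\Pi_0=0,\ [T,\cR]=0\},\qquad\cT=\cA\cap\Psi^0.
\]
Let $\cS$ be the family consisting of the maps
\[
u\mapsto S_u=\La_u\Pi_0\qquad\text{and}\qquad u\mapsto S_u=\delta_uT:=[\La_u,T],\quad T\in\cT .
\]
Finally, let $N=\{v\in\g:\La_uv=0\text{ for all }u\in\g\}$. This space is finite-dimensional, since its elements solve an overdetermined elliptic system. It is contained in $H_0$, and it is an abelian subalgebra by \eqref{eq:torsion}. The main result of this section is the following.

\begin{theorem}[Locality]\label{thm:local}
Let $S\in\cS$.
\begin{enumerate}[label=$(\alph*)$]
\item For every transport $U$ over $\varphi$, the map $u\mapsto U^{-1}S_{\varphi_*u}U$ belongs to $\cS$.
\item If $u,v\in\g$ have disjoint supports, then $S_uv=0$.
\item If $G$ is not right-invariant, then every $v\in\g$ that is annihilated by all members of $\cS$ lies in $N$.
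\end{enumerate}
\end{theorem}

The proof is given at the end of the section.

\subsection{Two vanishing lemmas}

\begin{lemma}\label{lem:van}
Let $S$ be a pseudodifferential operator that is smoothing over $O$ and commutes with $\La_w$ for all $w\in\g_O$. Then $S\g_O=0$.
\end{lemma}
\begin{proof}
With $f,\chi$ as in \eqref{eq:perfect} and supported in $O$, put $v=\lambda^{-1}f\sin(\lambda x)\p$ and $w=\chi\cos(\lambda x)\p$. As $\lambda\to\infty$, the bracket $[v,w]$ tends uniformly to $-f\p$, while $Sv$ and $Sw$ are $O(\lambda^{-\infty})$ in $C^\infty$. By \eqref{eq:torsion}, $S[v,w]=\La_vSw-\La_wSv\to0$. Hence $S(f\p)=0$.
\end{proof}

\begin{lemma}\label{lem:norep}
Let $C$ be a commutative unital $\R$-algebra, and let $\theta$ be a linear map from $\g_O$ to the $d\times d$ matrices over $C$. If $\theta$ restricts to a representation of $\g_O$ on a submodule $F\subset C^d$, then $\theta(\g_O)F=0$.
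\end{lemma}
\begin{proof}
Take $f,\chi$ as in \eqref{eq:perfect}. Let $L\subset\operatorname{End}_C(F)$ be the $C$-span of the $\theta(g\p)$ with $\supp g\subset\supp f$. The operators $E_k=[\theta(\chi x^{k+1}\p),\cdot\,]$, $k\ge-1$, act on $L$ and satisfy $[E_j,E_k]=(k-j)E_{j+k}$.

By Cayley--Hamilton, $\theta(\chi x\p)$ is integral over $C$. A difference of commuting integral elements is integral, so $E_0$ and then $[E_0,\cdot\,]$ are integral. Thus some monic $q\in C[t]$ satisfies $q(k)E_k=0$ for all $k\ge0$. Repeated brackets with $E_{-1}$ give $q(k)E_0=q(k)E_{-1}=0$. Taking finite differences in $k$, we get $E_0=E_{-1}=0$. Now \eqref{eq:perfect} shows that $\theta(f\p)F=0$.
\end{proof}

\subsection{Invariant projections}
The symbol of an invariant projection $\Pi$ is idempotent modulo $S^{-1}$. Its trace therefore tends to a single integer $\nu(\Pi)\in\{0,\dots,n\}$ as $|\xi|\to\infty$. This follows from connectedness if $n\ge2$, and from connectedness and the reality of $\Pi$ if $n=1$.

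\begin{lemma}\label{lem:rank}
If an invariant projection $\Pi$ has finite rank, or if $\nu(\Pi)=0$, then $\Pi=0$.
\end{lemma}
\begin{proof}
If $\nu(\Pi)=0$, the symbol tends to zero. Then $\Pi$ is compact, hence of finite rank. A pseudodifferential operator of finite rank is smoothing, and Lemma~\ref{lem:van} applies with $O=M$.
\end{proof}

Next we show that $G$ cannot be invariant on only a part of the tangent space.

\begin{proposition}\label{prop:split}
Let $\Pi\ne0$ be an invariant orthogonal projection such that every $\La_u$ is $G$-skew on $\Pi\g$. Then $\Pi=1$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:rank}, $0<\nu(\Pi)<n$, so $n\geq2$. Define $A$ by $\langle Av,v'\rangle=G(\Pi v,\Pi v')$. Then $\La_u^tA+A\La_u=0$, and the commutator criterion gives $A\in\Psi^{2r}$. If $\Pi w=0$, then $\Pi L_w=\La_w\Pi$ by \eqref{eq:torsion}. Hence
\begin{equation}\label{eq:Lw}
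\Pi[L_w,\Pi]=0,\qquad L_w^tA+AL_w=0\qquad\text{for }w\in(1-\Pi)\g .
\end{equation}

\emph{Step 1: passing to symbols.} Fix a chart around a point $y$. Choose $\lambda_j\to\infty$ such that the rescaled symbols $\sigma_\Pi(x,\lambda_j\xi)$ and $\lambda_j^{-2r}\sigma_A(x,\lambda_j\xi)$ converge in $C^\infty_{\rm loc}$ on $\{\xi\ne0\}$. Let $\pi(\xi)$ and $a(\xi)$ be the limits at $y$, and let $K(\xi)$ and $K'(\xi)$ be the range and kernel of the idempotent $\pi(\xi)$. We have $\pi(-\xi)=\overline{\pi(\xi)}$. Testing on oscillating fields shows that $a(\xi)$ is a Hermitian form comparable to $|\xi|^{2r}|\pi(\xi)\,\cdot\,|^2$.

In this limit, the principal symbols of \eqref{eq:Lw} at $y$ give linear conditions on the $1$-jet of $w$. For $q\in K'(\eta)$, the complex fields $-i\lambda_j^{-1}(1-\Pi)(\chi e^{i\lambda_j\eta\cdot(x-y)}q)$ have $1$-jets at $y$ converging to $(0,X)$. Here $X=q\otimes\eta$ is the matrix $v\mapsto(\eta\cdot v)q$. For these $X$ we conclude that the operator $\ell_X=-(\xi X)\cdot\p_\xi-X$ preserves the sections of $K'$, and that
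\begin{equation}\label{eq:a}
(\xi X)\cdot\p_\xi a=(\operatorname{tr}X)a+X^ta+aX .
\end{equation}
The first identity in \eqref{eq:Lw} also holds with $\Pi$ and $1-\Pi$ exchanged. Thus $\ell_{p\otimes\eta}$ preserves the sections of $K$ for $p\in K(\eta)$.

\emph{Step 2: if $K(\eta)\not\subset\eta^\perp$ for some $\eta$, then $K$ is constant.} The matrices $X$ for which $\ell_X$ preserves the sections of $K$ form a complex Lie algebra $\mathfrak h$. Choose $p\in K(\eta)$ with $\eta\cdot p=1$, so that $e=p\otimes\eta\in\mathfrak h$ is idempotent. Let $X=p'\otimes\eta'$ with $p'\in K(\eta')$. The component of $X$ in the $(-1)$-eigenspace of $\operatorname{ad}e$ is
\[
(1-e)Xe=(\eta'\cdot p)\big(p'\otimes\eta-(\eta\cdot p')e\big),
\]
and it belongs to $\mathfrak h$. Hence $p'\otimes\eta\in\mathfrak h$ when $\eta'\cdot p\neq0$, and by continuity for all $\eta'$.

Let $F$ be the span of all the $K(\eta')$. We have shown that $F\otimes\eta\subset\mathfrak h$ for an open set of $\eta$, so $f\otimes\zeta\in\mathfrak h$ for all $f\in F$ and all $\zeta$. If $\eta\cdot f=0$, the derivative term of $\ell_{f\otimes\eta}$ vanishes at $\xi=\eta$, and so $f=(f\otimes\eta)p\in K(\eta)$. Therefore $K(\eta)=F$. As the dimension is constant, $K\equiv F$. The same argument applies to $K'$.

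\emph{Step 3: the contradiction.} Since $K\oplus K'=\C^n$, Step 2 applies to one of the two families. That family is then the complexification of a fixed proper real subspace. A real covector annihilating this subspace does not annihilate the other family, so the other is constant too.

Take a real $q\in K'\setminus0$. Then \eqref{eq:a} becomes $(\xi\cdot q)\,\eta\cdot\p_\xi a=(\eta\cdot q)a$ for all real $\eta$. If $\eta\cdot q=1$, this gives $a(t\eta)=ta(\eta)$ for $t>0$, so $r=\frac12$. If $\eta\ne0$ and $\eta\cdot q=0\ne\xi\cdot q$, it gives $a(\xi+t\eta)=a(\xi)$, so $r=0$. This is a contradiction.
\end{proof}

\subsection{The commutant of the holonomy}
The following lemma takes the place of the de Rham decomposition. As in finite dimensions, it comes from the Bianchi identity.

\begin{lemma}\label{lem:A}
The set $\cA$ is a commutative algebra, stable under conjugation by transports. If $G_\varphi=G(P\cdot,\cdot)$, then $P\Pi_1\in\cA$. Every minimal projection of $\cA$ is invariant, and $\cA$ contains no non-zero compact operator.
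\end{lemma}
\begin{proof}
If all $R(a,b)$ are skew for a symmetric form $q$, the Bianchi identity implies $q(R(a,b)d,c)=q(R(d,c)a,b)$. Applied to $q=G$, this gives $Q_{a,d}^*=Q_{d,a}$. Applied to $q=G(T\cdot,\cdot)$, it then shows that every $T\in\cA$ commutes with $Q_{a,d}$. For $T,T'\in\cA$, the skew-adjoint operator $Z=[T,T']$ therefore satisfies
\[
G(ZR(a,b)d,c)=G(ZQ_{a,d}b,c)=-G(ZQ_{d,a}c,b)=-G(ZR(d,c)a,b).
\]
The left side is symmetric in $(c,d)$, because $Z$ and $R(a,b)$ are commuting skew operators. The right side is antisymmetric. So $ZR(a,b)=0$.

The same reasoning applies to $U\cA U^{-1}$, which is the set $\cA_\varphi$ defined using $G_\varphi$. Thus $Z$ annihilates the range of every $U^{-1}R(a,b)U$, and $Z=0$. The operator $P$ commutes with $\cR$ and is self-adjoint for both products, so $P\Pi_1\in\cA\cap\cA_\varphi$. It commutes with both algebras. Hence their elements are self-adjoint for both products, and $\cA_\varphi=\cA$.

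Let $\Pi$ be a minimal projection in $\cA$. Then $U(t)\Pi U(t)^{-1}$ is minimal too, so it is equal or orthogonal to $\Pi$. By strong continuity it equals $\Pi$. A non-zero compact element of $\cA$ would give a minimal projection of finite rank, contradicting Lemma~\ref{lem:rank}.
\end{proof}

It follows that $\cT$ is stable under conjugation by transports and, by differentiation, under the $\delta_u$. Since $\cT$ commutes with the curvature, $\delta$ is a representation of $\g$ on $\cT$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
$(a)$ This follows from \eqref{eq:Ad}, since the integral there vanishes on $H_0$ and commutes with $\cT$.

$(b)$ We have two representations of $\g$ on spaces of pseudodifferential operators: $\delta$ on $\cT$, and left multiplication by $\La_u$ on $\bigcup_m\Pi_0\Psi^m$. Let $O$ be a coordinate ball and $\Omega=M\setminus\overline O$. For $u\in\g_\Omega$, the operator $\La_u$ has order zero over $O$. On the principal symbols of operators of order $j$ over $O$, both actions of $\g_\Omega$ are therefore given by matrices over the ring $C=S^0/S^{-1}$ of scalar symbols on $O$.

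Apply Lemma~\ref{lem:norep} to the $C$-span of these principal symbols. It shows that $\g_\Omega$ lowers the order over $O$ by one. Since $\g_\Omega$ is spanned by brackets of any given length, $S_u$ is smoothing over $O$. Thus $S_u$ is smoothing over $M\setminus\supp u$ for every $u\in\g$.

Now let $\supp w\cap\supp u=\emptyset$. Then $[\La_w,\La_u\Pi_0]=R(w,u)\Pi_0=0$. The operator $\delta_w\delta_uT=\delta_u\delta_wT\in\cA$ is smoothing away from $\supp w$ and away from $\supp u$. It is thus compact, and vanishes by Lemma~\ref{lem:A}. In both cases $S_u$ commutes with $\La_w$, and Lemma~\ref{lem:van} gives the claim.

$(c)$ It suffices to show that the common kernel $F\subset H_1$ of all $\delta_uT$ is zero. These operators are self-adjoint, and by $(a)$ they are permuted by conjugation with transports. So the orthogonal projection onto $F$ is invariant and lies in $\cA$.

Suppose $F\ne0$. Choose a non-zero invariant projection $\Pi\in\cA$ with range in $F$ and with $\nu(\Pi)$ as small as possible. By Lemma~\ref{lem:rank}, it has no proper non-zero invariant subprojection in $\cA$. For $T\in\cT$, the operator $T\Pi$ is invariant, and so are its spectral projections. Hence $\cT\Pi=\R\Pi$. We will strengthen this to $\cA\Pi=\R\Pi$.

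Let $\mathfrak A\subset\Psi^0$ be the real algebra generated by $\Pi$ and $\cR\Pi$. It is closed under adjoints, hence semiprime. Its self-adjoint central elements lie in $\cT\Pi=\R\Pi$. A central element $z$ thus has scalar $z+z^*$ and $z^*z$, so the centre is $\R$ or $\C$.

We claim that $\mathfrak A$ contains a non-zero compact operator $Y$. By the Amitsur--Levitzki identity for symbols, the standard polynomial of degree $2n$ takes compact values on $\mathfrak A$. If the claim failed, these values would vanish, and $\mathfrak A$ would be finite-dimensional by the Kaplansky--Rowen theorem. For $0\ne v\in\Pi H$, the orthogonal projection onto $\mathfrak Av$ would then be a compact element of $\cA$, contrary to Lemma~\ref{lem:A}.

An eigenspace of $Y^*Y$ with positive eigenvalue is finite-dimensional and $\cA$-stable. It therefore contains a joint eigenvector $v\in\Pi H$ of $\cA$. The smallest projection in the weakly closed algebra $\cA$ that fixes $v$ is minimal. It is invariant by Lemma~\ref{lem:A}, so it equals $\Pi$. Thus $\cA\Pi=\R\Pi$.

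By Lemma~\ref{lem:A}, every $G_\varphi$ is now a multiple of $G$ on $\Pi H$. Differentiating, each $\La_u$ is the sum of a skew operator and a scalar on $\Pi\g$. So $\La_{[u,v]}=[\La_u,\La_v]-R(u,v)$ is skew there, and by \eqref{eq:perfect} so is every $\La_u$. Proposition~\ref{prop:split} gives $\Pi=1$. Then $G$ is right-invariant, contrary to the assumption.
\end{proof}

\section{An elliptic system preserved by parallel transport}\label{sec:W}

From now on, $G$ is not right-invariant.

\begin{definition}
Let $\cW$ be the set of differential operators $D\colon\g\to C^\infty(M)$ such that $\varphi^*DU$ is a differential operator for every transport $U$ over $\varphi$. Let $\cW^k$ consist of its elements of order at most $k$, and let $W^k_y$ be the space of functionals $v\mapsto Dv(y)$ with $D\in\cW^k$.
\end{definition}

The set $\cW$ is a left module over the scalar differential operators. The principal symbols of its elements at $y$ therefore span a graded $\R[\xi]$-module $\Sigma_y$ of polynomial row vectors. From here on, symbols of differential operators are taken with the convention $\p\mapsto\xi$. For $\xi\in\C^n\setminus0$, put
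\[
K_y(\xi)=\{p\in\C^n:\ \ell(\xi)p=0\text{ for all }\ell\in\Sigma_y\}.
\]

\begin{proposition}\label{prop:W}
The system $\cW$ has the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item For $S\in\cS$ and $m\in\g$, we have $\langle m,S_uv\rangle=\langle u,D_{S,m}v\rangle$, where the components of $D_{S,m}$ lie in $\cW$. The common kernel of $\cW$ is contained in $N$.
\item If $D\in\cW^k$ and $u\in\g$, then $D\La_u-u\circ D\in\cW^k$. In particular $D\La_u\in\cW$, and $DB_u$ is a differential operator.
\item The $W^k_y$ form a vector bundle $W^k$ whose space of sections is $\cW^k$. The elements of $W^k_y$ of order less than $k$ are those of $W_y^{k-1}$.
\item The system is elliptic: $K_y(\xi)=0$ for all real $\xi\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(a)$ For fixed $v$, the map $u\mapsto S_uv$ lies in $\Psi^0$ by Lemma~\ref{lem:psi}, so $D_{S,m}v$ is smooth. By Theorem~\ref{thm:local}$(a)$ and $(b)$, $\supp D_{S,m}Uv\subset\varphi(\supp v)$. Peetre's theorem gives the first claim, and Theorem~\ref{thm:local}$(c)$ the second.

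$(b)$ By Lemma~\ref{lem:U}, $D\mapsto\varphi^*DU$ is a bijection of $\cW^k$. Differentiate along the flow of $u$. The support conditions that characterize $\cW$ pass to the derivative, which has order at most $k$.

$(c)$ The same bijection induces isomorphisms $W^k_{\varphi(x)}\to W^k_x$, so these spaces have constant dimension. Take a limit of the symbol of $V$ along the ray through $(x,\xi)$. This gives an invertible matrix $g$, independent of $D$, such that
\[
\sigma_k(\varphi^*DU)(x,\xi)=\sigma_k(D)\big(\varphi(x),\xi\circ D\varphi(x)^{-1}\big)\,g .
\]
So the kernel of $\sigma_k$ on $W^k$ is also a subbundle, and its sections lie in $\cW^{k-1}$.

$(d)$ The last formula also shows that $d=n-\dim K_y(\xi)$ is independent of $y$ and of the real covector $\xi\neq0$. The module $\Sigma_y$ has rank $d$, so its Hilbert polynomial and $(c)$ give
\begin{equation}\label{eq:hilb}
\dim W_y^j=(d+o(1))\,j^n/n!\qquad\text{as }j\to\infty .
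\end{equation}
Suppose $d<n$. Choose $D_1,\dots,D_d\in\cW$ of a common order $k$ whose symbols are independent over $\R(\xi)$ at every point of a chart $O$.

We look for a non-zero differential operator $P$ of order at most $j$, from functions to vector fields, with $D_iP=0$ for all $i$. The transposed equations $P^tD_i^t=0$ are pointwise linear in the coefficients of $P^t$. There are $n\binom{j+n}n$ unknowns and $d\binom{j+k+n}n$ equations. For large $j$, after shrinking $O$, there is thus a smooth nowhere vanishing solution.

We claim that $DP=0$ on $O$ for all $D\in\cW$. Otherwise, choose $y\in O$ at which the principal symbol of $DP$ is non-zero. Suppose that $QD+\sum Q_iD_i$ vanishes at $y$, where $Q$ and the $Q_i$ have constant coefficients. Composing with $P$ gives $Q=0$, and independence of the symbols then gives $Q_i=0$. So all $\p^\alpha D$ and $\p^\alpha D_i$ are independent at $y$, contradicting \eqref{eq:hilb}.

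By $(a)$, the infinite-dimensional space $PC_c^\infty(O)$ now lies in $N$, which is impossible.
\end{proof}

\section{The Burgers equation in dimension at least two}\label{sec:high}

Let $n\ge2$. Let $Z_y\subset\C^n$ be the common zero set of the $n\times n$ minors formed from elements of $\Sigma_y$. Its non-zero points are the $\xi$ with $K_y(\xi)\ne0$, and none of them is real. We study $Z_y$ through the graded Lie algebra of formal solutions, a device from the theory of Lie pseudogroups \cite{GS}.

\begin{lemma}\label{lem:Z}
The cone $Z_y$ contains no hypersurface.
\end{lemma}
\begin{proof}
\emph{Step 1: a bracket relation.} Let $\mathfrak s_y$ be the space of polynomial vector fields annihilated by $\ell(\p)$ for all $\ell\in\Sigma_y$. By Proposition~\ref{prop:W}$(c)$, linear duality and Borel's lemma, its homogeneous elements are exactly the leading Taylor terms at $y$ of smooth fields annihilated by $\bigcup_kW^k_y$. These smooth fields are preserved by every $\La_u$, so they form a Lie algebra by \eqref{eq:torsion}. Hence $\mathfrak s_y$ is a Lie algebra.

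We have $p\in K_y(\xi)$ if and only if all Taylor terms of $e^{\xi\cdot x}p$ lie in $\mathfrak s_y\otimes\C$. Taking brackets, we obtain
\begin{equation}\label{eq:br}
(\eta\cdot p)q-(\xi\cdot q)p\in K_y(\xi+\eta)\qquad\text{for }p\in K_y(\xi),\ q\in K_y(\eta).
\end{equation}
Suppose that $q\neq0$, and that $\xi+t\eta\notin Z_y$ for all but finitely many $t$. Replacing $\eta$ by $t\eta$ in \eqref{eq:br} then gives $\eta\cdot p=0$.

\emph{Step 2: $n\ge3$.} Let $Y$ be an irreducible component of $Z_y$ of dimension $n-1$. If $Y$ is not a hyperplane, then $Y+Y$ is dense in $\C^n$, so the last observation applies to generic $\xi,\eta\in Y$. Fixing $\xi$ and $p\ne0$, we find $Y\subset p^\perp$. So $Y$ is a hyperplane in any case. For $n\ge3$ it contains a non-zero real point, which is excluded.

\emph{Step 3: $n=2$.} Suppose $Z_y$ contains a line. This is equivalent to $\dim\mathfrak s_y=\infty$, so by Proposition~\ref{prop:W}$(c)$ it holds for all $y$. Each $Z_y$ is a finite union of non-real lines, stable under conjugation. Step 1 with $\eta=\bar\xi$ gives $K_y(\xi)=\bar\xi^\perp$. Thus $\mathfrak s_y$ contains all polynomial fields that are holomorphic in the coordinate $\xi\cdot x$.

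The linear fields in $\mathfrak s_y$ form a proper subalgebra of $\mathfrak{gl}_2(\R)$, because they preserve $Z_y$. This subalgebra contains the maximal subalgebra $\mathfrak{gl}_1(\C)$, so the two are equal. Therefore $W^0=0$, and $W^1$ has rank two and determines a smooth conformal structure $\pm J$ on $M$. Write $\bar\p v=L_vJ$. Then $\cW^1$ is spanned by the components of an operator $D=\bar\p+\theta$, with $\theta$ of order zero. Every element of $\Sigma_y$ annihilates the holomorphic fields, so $D$ generates $\cW$, by induction on the order. In particular $\ker D\subset N$.

By Proposition~\ref{prop:W}$(b)$, $D\La_u=(\nabla_u+\beta(u))D$ for a bundle endomorphism $\beta(u)$. Hence
\begin{equation}\label{eq:coc}
D[u,v]=(\nabla_u+\beta(u))Dv-(\nabla_v+\beta(v))Du ,
\end{equation}
which also shows that $\supp\beta(u)\subset\supp u$. Let $Du(y)=0$, and choose $v$ with $v(y)=0$ and $\nabla v(y)=J$. Comparing \eqref{eq:coc} with $\bar\p[u,v]=L_u\bar\p u'-L_v\bar\p u$ at $u'=v$ gives $(L_v\bar\p u)(y)=0$. At $y$, the operator $L_v$ acts invertibly on $J$-antilinear endomorphisms, so $\bar\p u(y)=0$. Since $u(y)$ was arbitrary, $\theta=0$.

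The operator $\nabla_u+\beta(u)$ preserves the range of $\bar\p$. Its transpose therefore preserves the annihilator of this range, the space of holomorphic quadratic differentials. If $u$ is supported in a small disc, the transpose kills that space, by unique continuation. Choose such a $u$ equal to the rotation field of a conformal chart near $y$. By \eqref{eq:coc}, $\nabla_u+\beta(u)=L_u$ near $y$. So every holomorphic quadratic differential is rotation-invariant near $y$, and hence zero.

The only closed surfaces without non-zero holomorphic quadratic differentials are the sphere and the projective plane. On both, $\ker\bar\p$ contains $\mathfrak{so}(3)$. This contradicts the fact that $N$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
\emph{Step 1: $B$ is a tensor modulo $N$.} The operator $DB_u$ is differential for every $D\in\cW$. A left parametrix of a finite elliptic subsystem shows that the symbol of $B_u$ has an expansion in homogeneous terms of degrees $0,-1,-2,\dots$.

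Let $t(y,\xi)$ be the leading term. Then $\ell t$ is polynomial in $\xi$ for all $\ell\in\Sigma_y$. By Cramer's rule, so is the product of $t$ with each $n\times n$ minor. By Lemma~\ref{lem:Z} the minors have no common factor, so $t$ is a polynomial. The term of degree zero is thus a bundle endomorphism $b(u)$. The same argument, applied to $B_u-b(u)$, shows successively that all terms of negative degree vanish. So
\[
B(u,v)=b(u)v+E(u,v),
\]
where $E(u,\cdot)$ is smoothing. Each $DE(u,\cdot)$ is both differential and smoothing, hence zero. Thus $E$ takes values in $N$.

If $u=0$ on an open set, then $D(b(u)v)=DB_vu=0$ there for all $v$ and all $D\in\cW$. By ellipticity, $b(u)=0$ there. So $v\mapsto b(u)v-b(v)u$ does not increase supports. It takes values in the finite-dimensional space $N$, and therefore vanishes. Hence $b$ is a symmetric tensor. Replacing $\nabla$ by the torsion-free connection $\nabla+b$, we have $\La_uv=\nabla_uv+E(u,v)$ with $E$ symmetric.

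\emph{Step 2: $E=0$.} If $u,v$ have disjoint supports, then $E(u,v)=\Pi_0\La_uv=0$ by Theorem~\ref{thm:local}. For $m\in\g$ we can thus write $\langle m,E(u,v)\rangle=\langle Pu,v\rangle$ with a symmetric differential operator $P$. Since $\La_uN=0$ and $\Pi_0R=0$,
\[
\langle Pu,\nabla_vw\rangle-\langle Pv,\nabla_uw\rangle-\langle P[u,v],w\rangle=-\langle\Pi_0^tm,R^\nabla(u,v)w\rangle .
\]
The right side contains no derivatives of $u,v,w$. Let $\sigma$ be the principal symbol of $P$ at a point. Integrating by parts and collecting the terms of highest order gives
\[
-((\xi+\eta)\cdot q)\,\sigma(\xi)p+((\xi+\eta)\cdot p)\,\sigma(\eta)q=\sigma(\xi+\eta)\big((\eta\cdot p)q-(\xi\cdot q)p\big).
\]
For $q=p$ and $\xi\cdot p=0$, this yields $\sigma(\xi+\eta)p=\sigma(\eta)p-\sigma(\xi)p$ for all $\eta$. Setting first $\xi=0$ and then $\eta=0$, we find $\sigma(\xi)p=0$ whenever $\xi\cdot p=0$.

Therefore $\sigma(\eta)p=(\eta\cdot p)\tau(\eta)$ for a polynomial covector $\tau$, and $\tau(\xi+\eta)=\tau(\eta)$ whenever $\xi$ annihilates some $p\ne0$. As $n\ge2$, $\tau$ is constant. Symmetry of $P$ now requires $(\eta\cdot p)\,\tau\cdot q=-(\eta\cdot q)\,\tau\cdot p$, so $\tau=0$. Thus $P=0$ for all $m$, and $\La_u=\nabla_u$.

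\emph{Step 3: the holonomy of $\nabla$.} Evaluation at a point $x$ is a fibration. So every contractible loop at $x$ is traced by a contractible loop of diffeomorphisms, that is, by a loop in $\cD$. The transport along the latter is an isometry of $H$, and it acts by pointwise multiplication with the holonomy of $\nabla$. The norm of a multiplication operator on $H^r$ controls its supremum. Hence the restricted holonomy group of $\nabla$ is bounded and preserves an inner product. The lift of $\nabla$ to the universal cover is thus a Levi-Civita connection.

Finally, suppose $X=R^\nabla(u,v)\neq0$. For $f\in C^\infty(M)$, the operators $e^{tfX}=e^{tR(fu,v)}$ are isometries of $H$. On a suitable small open set, $X$ has a smooth eigenvalue $i\omega\ne0$ and a smooth, compactly supported complex eigensection $w\ne0$. Take $f=x^1/\omega$ near $\supp w$. Then the $H^r$-norm of $e^{tfX}w=e^{itx^1}w$ is comparable to $t^r$ for large $t$, so $r=0$.
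\end{proof}

\section{The circle and the deformed Proudman--Johnson equations}\label{sec:circle}

Let $M=\R/\mathbb Z$, and let $L^\lambda_u=u\p+\lambda u'$ be the Lie derivative on densities of weight $\lambda$. Its transpose is $-L_u^{1-\lambda}$. We use two standard facts; for the first, see \cite{Fuks}.

\begin{lemma}\label{lem:coc}
\begin{enumerate}[label=$(\alph*)$]
\item Let $C$ be a differential operator on $\R$ that is a cocycle of weight $\lambda$, meaning that $C[u,v]=L^\lambda_uCv-L^\lambda_vCu$. Then $Cu=L_u^\lambda f+d\,u^{(\lambda+1)}$ for a function $f$ and a constant $d$. The second term occurs only for $\lambda\in\{0,1,2\}$.
\item For periodic $p$, the operator $u\mapsto u'+pu$, from vector fields to functions, becomes $\p+c$ with $c=\int_0^1p$ in a suitable coordinate on the circle.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Subtracting a term $L^\lambda_uf$, we may assume $C1=0$. The cocycle identity for $u=1$ then gives $C=\sum_{j\ge1}d_j\p^j$ with constant $d_j$. For $u=x$ it gives $(j-1-\lambda)d_j=0$ for $j\ge2$. For $j\ge4$, the coefficient of $u''v^{(j-1)}$ gives $d_j=0$. Finally, $u'=L_u^\lambda(1/\lambda)$ if $\lambda\ne0$.

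$(b)$ The equation $w'+pw=c$ has a positive periodic solution with $\int_0^1dx/w=1$. Use the coordinate $\int dx/w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
Let $k$ be minimal with $W^k\neq0$. By Proposition~\ref{prop:W}, $\cW$ is generated by one operator $D=\p^k+\cdots$, we have $\ker D\subset N$, and
\begin{equation}\label{eq:D}
D\La_u=(u\p+\beta(u))D
\end{equation}
for a function $\beta(u)$. By \eqref{eq:torsion}, $\beta$ is a differential operator.

\emph{Step 1: flatness.} From \eqref{eq:D} we get $DR(u,v)=\rho D$ with the real function $\rho=u\beta(v)'-v\beta(u)'-\beta([u,v])$. So the essential spectrum of the skew-adjoint operator $R(u,v)$ is the range of $\rho$, which forces $\rho=0$. Then $R(u,v)$ takes values in $N\cap H_1=0$. Thus $R=0$ and $\Pi_0=1$. Moreover, $\beta$ is a cocycle of weight zero, so $\beta(u)=\lambda u'+\gamma u$ with $\lambda$ constant and $\gamma$ periodic.

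\emph{Step 2: the possible operators $D$.} We use $D[u,v]=D\La_uv-D\La_vu$.
\begin{itemize}
\item If $k=0$, this gives $\lambda=0$, so $\La_uv=u(v'+\gamma v)$. By Lemma~\ref{lem:coc}$(b)$ we obtain \eqref{eq:fam1} with $a=0$.
\item If $k=1$, we may assume $D=\p+c$. Comparing coefficients gives $\gamma=\lambda c$, so $\beta(u)=\lambda Du$. For $c\ne0$ we obtain \eqref{eq:fam1} with $a=1/c$ and $b=\lambda c$. For $c=0$, integrating \eqref{eq:D} over the circle gives $\lambda=1$.
\item If $k\ge2$, then $e^{\int\gamma}D$ is a cocycle of weight $\lambda$ on $\R$. By Lemma~\ref{lem:coc}$(a)$ its leading coefficient is constant, so $\gamma=0$. Moreover, $Du=u^{(\lambda+1)}+L_u^\lambda f$ with $\lambda\in\{1,2\}$ and $f$ periodic. If $\lambda=1$, we may take $f$ constant by Lemma~\ref{lem:coc}$(b)$.
\end{itemize}
In the remaining cases $D\La_u=L^\lambda_uD$, and either
\begin{enumerate}[label=(\roman*)]
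\item $\lambda=1$ and $D=\varepsilon\p^2+c\p$, where $\varepsilon=1$ or $(\varepsilon,c)=(0,1)$; or
\item $\lambda=2$ and $D=\p^3+2f\p+f'$.
\end{enumerate}

\emph{Step 3: the component of $\La$ in $\ker D$.} Fix a smooth function $m$. Since $\Pi_0=1$, Proposition~\ref{prop:W}$(a)$ gives a differential operator $Q$ with
\[
\int m\,\La_uv=\int Qu\;Dv .
\]
The identity $\int m\,R(u,v)w=0$ becomes $D^t\big(L_u^{1-\lambda}Qv-L_v^{1-\lambda}Qu-Q[u,v]\big)=0$. The expression in parentheses is a differential operator in $v$ of finite rank, so it vanishes. Thus $Q$ is a cocycle of weight $1-\lambda$. By \eqref{eq:torsion},
\begin{equation}\label{eq:Q}
\int m\,[u,v]=\int\big(Qu\,Dv-Qv\,Du\big).
\end{equation}

In case (ii), $Qu=L_u^{-1}w$ for a periodic $w$, where $-1$ is the weight. The right side of \eqref{eq:Q} is then $-\int w\,D[u,v]$. Since brackets span $\g$ and $m$ is arbitrary, $D$ is injective. However, the kernel of $D$ on $\R$ is spanned by products of solutions of $y''+\frac12fy=0$. The monodromy of this equation lies in $\mathrm{SL}_2(\R)$, and so fixes a non-zero element of the symmetric square. Thus $D$ has a periodic kernel, and case (ii) does not occur.

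In case (i), take $m=1$. Then $Qu=hu+\kappa u'$ with $h$ periodic and $\kappa$ constant, and \eqref{eq:Q} reads
\[
\int[u,v]=2\varepsilon\kappa\int u'v''+\int(ch-\varepsilon h')\,[u,v].
\]
Hence $\varepsilon\kappa=0$ and $ch-\varepsilon h'=1$. Periodicity gives $c\ne0$ and $h=1/c$. Now $\La_uv$ is determined by $D\La_uv$ and its mean. If $\varepsilon=0$, we get $\La_uv=uv'+\kappa\int u'v'$, which is \eqref{eq:fam2}. If $\varepsilon=1$, we get $(\p+c)\La_uv=u(v'+cv)'$, which is \eqref{eq:fam1} with $b=0$.
\end{proof}

Together with Proposition~\ref{prop:ex}, this completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:b}]
Suppose the $b$-equation is the geodesic equation of a Sobolev metric $G$, so that
\[
\La_uu=uu'+\p(1-\p^2)^{-1}\Big(\tfrac b2u^2+\tfrac{3-b}2u'^2\Big).
\]
Fix a short interval $I$, and consider the restrictions to $I$ of $\La_uu$ for $u$ vanishing near $I$. Letting $u$ concentrate at two different points shows that they span the two-dimensional space of solutions of $z''=z$. For \eqref{eq:fam1} and \eqref{eq:fam2}, the corresponding space has dimension at most one. By Theorem~\ref{thm:main}, $G$ is therefore right-invariant.

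Its inertia operator $A\colon H^r\to H^{-r}$ is invertible and satisfies $\La_u^tA+A\La_u=0$. By the commutator criterion, $A$ and $A^{-1}$ are pseudodifferential, so $A$ is a symmetric automorphism of the space of smooth functions. By \cite{ES}, the Euler equation of such an inertia operator is a $b$-equation only if $b=2$.
\end{proof}

\end{document}
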